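# Branches and spectral stability of gap solitons beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small gap solitons of the cubic nonlinear Schrödinger equation with a periodic potential of arbitrary strength. Their pinning is governed by one constant, which we express as an integral over the Brillouin zone. We prove that this constant is nonzero at every band edge for generic potentials, and for the sinusoidal potential outside a discrete set of depths. Exactly two branches then bifurcate, and one has an exponentially small real eigenvalue, whose asymptotics we establish. The other is *spectrally stable* under an explicit condition on the bands. This condition holds in the semi-infinite gap, at the top of the first band unless that band and the first gap have equal widths, and at any given edge of a deep sinusoidal lattice. When an internal mode resonates with the interior of a band, the growth rate is at most *exponentially small* in the amplitude, rather than of fourth order as predicted earlier.

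## I. Introduction

A periodic medium can trap nonlinear waves at frequencies where linear waves do not propagate. These *gap solitons* occur in waveguide arrays, photonic lattices and Bose–Einstein condensates. Near a band edge, a gap soliton is a Bloch wave under an envelope of amplitude $O(\epsilon)$ and width $1/\epsilon$. Its position relative to the lattice is invisible at every power of $\epsilon$.

Two formal approaches have been applied to this limit. Pelinovsky, Sukhorukov and Kivshar [1] combined multi-scale expansions with a Melnikov integral. They predicted two branches, one of them unstable, and oscillatory instabilities with growth rate of order $\epsilon^4$. Hwang, Akylas and Yang [2] used exponential asymptotics in the wavenumber domain (see also [3,4]). They obtained the law for the translational eigenvalue, with a constant computed numerically from a recurrence. Neither approach proves that the pinning constant is nonzero, or controls the whole spectrum.

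The purpose of this paper is to settle both points. First, we prove the count of branches and the eigenvalue law, with a new formula for the constant. Second, we prove that the constant does not vanish in the cases listed above. Third, we prove spectral stability of solitons in finite gaps, where the energy has infinitely many directions of each sign. Finally, we replace the $\epsilon^4$ law of [1] by an exponential upper bound.

Sections II and III describe the model and its linear spectrum. Sections IV and V construct and count the branches. Section VI states the stability result, which is proved in Sections VII and VIII. Section IX concludes. Appendices A and B contain the two longer derivations.

## II. Model

We work with the equation

$$i\Psi_t=H\Psi+\sigma|\Psi|^2\Psi,\qquad H=-\partial_x^2+V(x),\qquad\sigma=\pm1, \tag{1}$$

where $V$ is real, bounded and $2\pi$-periodic. The main example is

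$$V(x)=V_0\sin^2(x/2),\qquad V_0>0. \tag{2}$$

A gap soliton $\Psi=u(x)e^{-i\mu t}$ has a real profile $u\in H^1(\mathbb R)$ with

$$Au=u^3,\qquad A=\sigma(\mu-H). \tag{3}$$

It is a critical point of $S(u)=\frac12(u,Au)-\frac14(u^2,u^2)$. Here $(f,g)=(2\pi)^{-1}\int\bar fg\,dx$, and $\|\cdot\|$ is the corresponding norm.

Existence near band edges and the envelope approximation are known rigorously [5,6]. For the discrete equation, Jenkinson and Weinstein [7] bounded the pinning barrier from above by using exponential decay in the Brillouin zone. Baldomá *et al.* [8] proved splitting formulas for a closely related class of rapidly forced oscillators, with constants that may vanish. Such constants were shown to be nonzero for certain maps in [9], and our use of positivity is borrowed from that setting. Weak oscillatory instabilities of (1) were found numerically in [1,10]. Spectral stability of small solitary waves is known for some nonlinear Dirac equations [11].

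Below, $c$ and $C$ are positive constants independent of $\epsilon$.

## III. Spectral bands and gaps

We use standard Floquet theory [12] and write the spectrum of $H$ as

$$\Sigma=[\mu_0,\mu_1]\cup[\mu_3,\mu_2]\cup[\mu_4,\mu_5]\cup\dots$$

The discriminant $\Delta(\mu)$ is entire of order $1/2$, and $\Delta(\mu_n)=2(-1)^n$. An *edge* is a boundary point of $\Sigma$. Fix an edge $\mu_*$, and take $\sigma=-1$ if it is a lower edge and $\sigma=1$ if it is an upper edge.

Let $\langle\cdot\rangle$ be the mean over $[-\pi,\pi]$. Let $\psi$ be the real Bloch function at $\mu_*$ with $\langle\psi^2\rangle=1$. Every $g\in L^2(\mathbb R)$ can be written as

$$g(x)=\int_Ie^{ikx}\tilde g(k,x)\,dk,\qquad I=[-\tfrac12,\tfrac12],\qquad\|g\|^2=\int_I\langle|\tilde g|^2\rangle\,dk,$$

where $\tilde g(k,\cdot)$ is periodic or antiperiodic, like $\psi$. Then $H$ acts as $H(k)=-(\partial_x+ik)^2+V$. A star denotes convolution in $k$, with pointwise products in $x$ and with all factors extended by zero.

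The number $\mu_*$ is an eigenvalue of $H(k)$ only for $k=0$. For small $k$ there is a simple eigenvalue and eigenfunction,

$$E(k)=\mu_*-\sigma bk^2+O(k^4),\qquad p_k=q(k)+O(k^2),\qquad q(k)=\psi+k\psi_1,$$

with $b>0$. We normalize by $p_{-k}=\bar p_k$, $\langle p_{-k}p_k\rangle=1$ and $\langle\psi\psi_1\rangle=0$. Set

$$\mu=\mu_*+\sigma b\epsilon^2,\qquad\chi=\langle\psi^4\rangle,\qquad\alpha=\sqrt{2b/\chi},$$

$$\rho(k)=|k|+\epsilon,\qquad\omega(k)=e^{-\pi|k|/(2\epsilon)},\qquad\Lambda=e^{-\pi/(2\epsilon)}.$$

Separating the eigenvalue $E(k)$ in $G(k)=[\sigma(\mu-H(k))]^{-1}$ gives

$$\alpha^2G(k)f=\frac{2\,q(k)\langle q(-k)f\rangle}{\chi\,(k^2+\epsilon^2)}+R(k)f, \tag{4}$$

where $R(k)$ is uniformly bounded from $L^{4/3}$ to $H^1$ of the cell. We write $G_0$ for $G$ at $\epsilon=0$.

The energy norm is $\|g\|_A=(g,|A|g)^{1/2}$, and $\|\cdot\|_{A^*}$ is its dual. On each fiber, the form of $|A|$ dominates $c\rho^2|\tilde g|_{H^1}^2$. Hence

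$$\int_I|\tilde g|_{H^1}dk\le C\epsilon^{-1/2}\|g\|_A,\qquad\int_I|\tilde g|^2_{H^1}dk\le C\epsilon^{-2}\|g\|_A^2. \tag{5}$$

The kernel of $(H-z)^{-1}$ is a product of two Floquet solutions divided by their Wronskian. For bounded $z\notin\Sigma$, this gives

$$|(H-z)^{-1}(x,y)|\le C\,\mathrm{dist}(z,\text{edges})^{-1/2}. \tag{6}$$

Near the edge, with $z=E(k)$ and $\mathrm{Im}\,k>0$, it gives

$$(H-z)^{-1}(x,y)=\frac{ie^{ik|x-y|}}{E''(0)\,k}\big[\psi(x)\psi(y)+O(k)\big]. \tag{7}$$

## IV. Bifurcation of gap solitons

Define the envelope shift $T_a$ by $\tilde g\mapsto e^{-ika}\tilde g$, and write $\dot g=\partial_aT_ag|_{a=0}$. The shift preserves both $\|g\|$ and $\|g\|_A$. Up to sign, $T_{2\pi}$ is translation by one period.

In the quartic term of $S$, the four wavenumbers add up to $0$ or $\pm1$. Let $S_0$ be $S$ without the *Umklapp* terms, whose sum is $\pm1$. For real $g$ we have the exact identity

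$$S(T_ag)=S_0(g)-\tfrac12\mathrm{Re}\big[e^{-ia}Q(g)\big],\qquad Q(g)=\langle e^{ix}\tilde g^{*4}(1)\rangle. \tag{8}$$

We solve the shift-invariant problem for $S_0$ and treat $Q$ as the perturbation. Put $\varphi(\kappa)=\frac12\mathrm{sech}(\pi\kappa/2)$, so that $\int e^{i\kappa X}\varphi\,d\kappa=\mathrm{sech}X$.

**Result 1.** *The Volterra equation*

$$F=G_0F^{*3},\qquad F(k)=\alpha q(k)+O(k^{3/2}),\qquad0<k\le\tfrac12, \tag{9}$$

*has a unique continuous solution. For small $\epsilon$, $S_0$ has a real critical point $U$ such that*

$$|\tilde U(k)-\alpha\varphi(k/\epsilon)q(k)|_{H^1}\le C\rho^{3/2}\omega\quad\text{on }I, \tag{10}$$

*and $e^{\pi k/(2\epsilon)}\tilde U(k)\to F(k)$ in $L^4$ for each $k\in(0,\frac12]$.*

The proof is in Appendix A. Integral equations of the type (9) appear in the formal theory [2,4].

The function $e^{\pi k/(2\epsilon)}\tilde U$ is bounded on $I$ and tends to zero for $k<0$. Dominated convergence therefore yields

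$$Q(U)=\Lambda\,[\Theta+o(1)],\qquad\Theta=\langle e^{ix}F^{*4}(1)\rangle, \tag{11}$$

where $F$ is set to zero outside $[0,\frac12]$. We call $\Theta$ the *pinning constant*.

We also need the linearized operators

$$\mathcal L_0=A-u^2,\qquad\mathcal L_1=A-3u^2,$$

for real $u$ with $\|u-U\|_A=o(\epsilon^{3/2})$. By (10), $\|U\|_A\asymp\epsilon^{3/2}$ and $\|\dot U\|_A\asymp\epsilon^{5/2}$.

Split $g=g^\flat+g^\sharp$, where $\tilde g^\flat=y(k/\epsilon)p_k$ is the component along $p_k$ with $|k|\le\epsilon^{1/2}$. Call $Y(X)=\int e^{i\kappa X}y\,d\kappa$ the *envelope* of $g$. Then

$$\|g^\flat\|_A^2\sim\frac{b\epsilon^3}{2\pi}\|Y\|_{H^1}^2,\qquad\|g^\sharp\|\le C\epsilon^{-1/2}\|g^\sharp\|_A.$$

By (10), the envelopes of $U$ and $\dot U/\epsilon$ tend to $\alpha\,\mathrm{sech}$ and $-\alpha\,\mathrm{sech}'$, and their $\sharp$ parts are $o(\epsilon^{3/2})$ in the energy norm.

Young's inequality and (5) bound each part of the quartic form by $C\epsilon^{-3}\prod_{i=1}^4\|g_i\|_A$. The bound gains a factor $\epsilon^{1/2}$ if one argument is of type $\sharp$. If all four are of type $\flat$, the Umklapp terms vanish, and $p_k=\psi+O(\epsilon^{1/2})$. Consequently,

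$$(g,\mathcal L_jg)=(g^\sharp,Ag^\sharp)+\frac{b\epsilon^3}{2\pi}\int\bar Y\ell_jY\,dX+o(1)\|g\|_A^2, \tag{12}$$

where

$$\ell_0=-\partial_X^2+1-2\,\mathrm{sech}^2X,\qquad\ell_1=-\partial_X^2+1-6\,\mathrm{sech}^2X.$$

The Hessian of $S_0$ at $U$ satisfies (12) with $j=1$, and the Hessian of $Q$ at $U$ is $o(1)$.

The following facts are classical [13]. The operator $\ell_0$ is nonnegative, with kernel spanned by $\mathrm{sech}$. The kernel of $\ell_1$ is spanned by $\mathrm{sech}'$. On $\{\mathrm{sech}\}^\perp$, the form of $\ell_1$ is nonnegative and is coercive modulo $\mathrm{sech}'$.

On $H^1$, both forms are compact perturbations of the identity. The cutoff $|\kappa|\le\epsilon^{-1/2}$ therefore changes their compact parts by $o(1)$ in norm, and the invertibility properties just listed pass to (12), uniformly in $\epsilon$.

## V. Branches selected by the lattice

Call a real solution of (3) *fundamental* if, after a change of sign and a lattice translation,

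$$\epsilon^{-1/2}\|u-u_0\|+\epsilon^{-1}\|u-u_0\|_\infty\le c_0,\qquad u_0=\epsilon\alpha\,\mathrm{sech}(\epsilon x)\psi(x),$$

where $c_0$ is small and fixed. This excludes multi-hump states.

### A. The number of branches

**Result 2.** *If $\Theta\ne0$ and $\epsilon$ is small, there are exactly two fundamental solitons $u_\pm$, up to sign and lattice translations. They satisfy*

$$\|u_\pm-T_{a_\pm}U\|_A^2\le C\epsilon\Lambda,\qquad a_+\to\arg\Theta,\qquad a_-\to\arg\Theta+\pi, \tag{13}$$

*and $S(u_-)-S(u_+)=\Lambda\,[|\Theta|+o(1)]$.*

The key point is that the squared gradient of $Q$ is smaller than $Q$ by a factor $\epsilon$. Indeed, (10) gives $|\tilde U^{*3}(1-k)|_{H^1}\le Ce^{-\pi(1-k)/(2\epsilon)}$, so

$$\|DQ(U)\|_{A^*}^2\le C\int_I\rho^{-2}e^{-\pi(1-k)/\epsilon}dk\le C\epsilon\Lambda. \tag{14}$$

Consider $h\mapsto S(T_a(U+h))$ on the energy-orthogonal complement of $\dot U$. Its Hessian at $h=0$ is uniformly invertible by (12), and has Lipschitz constant $O(\epsilon^{-3/2})$. The contraction principle gives a unique critical point $h(a)$ with $\|h\|_A\le c\epsilon^{3/2}$, and (14) gives $\|h(a)\|_A^2\le C\epsilon\Lambda$.

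The same argument applies to the holomorphic extension of (8) to $|\mathrm{Im}\,a|\le1$. Thus $W(a)=S(T_a(U+h(a)))$ is $2\pi$-periodic, and Cauchy's estimates give

$$W(a)=S_0(U)-\tfrac12\mathrm{Re}\big[e^{-ia}Q(U)\big]+O(\epsilon\Lambda)\quad\text{in }C^2(\mathbb R).$$

By (11), $W$ has exactly two critical points $a_\pm$ per period.

At $g=U+h(a)$, the energy gradient of $S(T_a\,\cdot)$ equals $m\dot U$ for some number $m$. Hence $W'(a)=m\,(\dot U,|A|\dot g)$, and the last factor is nonzero. So $T_ag$ solves (3) precisely when $W'(a)=0$. The two resulting solitons are inequivalent, because

$$Q(u_\pm)=\Lambda\,[\pm|\Theta|+o(1)]. \tag{15}$$

Conversely, let $u$ be fundamental. Then $A(u-U)=u^3-U^3$ up to an error bounded by (14), so $\|u-U\|_A\le Cc_0\epsilon^{3/2}$. Minimizing $\|T_{-a}u-U\|_A$ over $a$ puts $u$ in the form $T_a(U+h)$ considered above. This proves Result 2.

### B. Nonvanishing of the pinning constant

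**Result 3.**

1. *If $V=\mathrm{const}-\sum_{j\ge1}c_j\cos jx$ with $c_j\ge0$ and $c_1>0$, then $\Theta>0$ at $\mu_0$. This includes (2) for every $V_0$.*
2. *For (2) and any fixed edge $\mu_n$, $\Theta>0$ for large $V_0$. The zeros of $\Theta$ have no accumulation point in $0<V_0<\infty$.*
3. *For each $n$, $\mu_n$ is an edge with $\Theta\ne0$ for an open dense set of real periodic $V\in L^\infty$.*

For (2), $\Theta>0$ means that $u_+$ is centered at a minimum of $V$ and $u_-$ at a maximum.

For part 1, write $H(k)$ in the basis $e^{ilx}$. Its off-diagonal entries are nonpositive, and those next to the diagonal are negative. By the Perron–Frobenius theorem, its ground state $p_k$ has positive Fourier coefficients. For $0<k\le\frac12$ we have $H(k)>\mu_0$, so $G_0(k)=\int_0^\infty e^{-t(H(k)-\mu_0)}dt$ has strictly positive entries.

Appendix A shows that the iteration $F\mapsto G_0F^{*3}$ converges when started from $\alpha p_k$. Hence $F$ has nonnegative Fourier coefficients. Since $F\ne0$ for small $k$, repeated use of (9) makes all coefficients strictly positive on $(0,\frac12]$. Finally, $\Theta$ is the coefficient of $e^{-ix}$ in $F^{*4}(1)$, so it is positive.

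For part 2, positivity at large $V_0$ is proved in Appendix B. Appendix A shows that $\Theta$ is real-analytic in $V$ while the adjacent gap is open. All gaps of (2) are open by Ince's theorem [14], so the zeros are isolated.

For part 3, a gap is closed when a double eigenvalue fails to split. Locally, this means that a real symmetric $2\times2$ matrix is scalar. If $\psi_a,\psi_b$ are orthonormal eigenfunctions, the two resulting equations have the independent gradients $\psi_a^2-\psi_b^2$ and $\psi_a\psi_b$. They define a submanifold of codimension two, so the potentials with the gap open form a connected open dense set. On this set $\Theta$ is analytic, and by part 2 it is not identically zero.

## VI. Linear stability of gap solitons

Let $u=u_\pm$. Linearizing (1) with $\Psi=e^{-i\mu t}(u+\xi-i\sigma\eta)$ leads to

$$\mathcal L_0\eta=\lambda\xi,\qquad\mathcal L_1\xi=-\lambda\eta. \tag{16}$$

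The terms containing $u^2$ are relatively compact, so the spectrum off the imaginary axis consists of eigenvalues. The soliton is *spectrally stable* if there are none.

As observed in [1], the relevant object is the reflection of $\Sigma$ about $\mu_*$. We exclude the marginal case by assuming that

$$2\mu_*-\mu'\ \text{is not an edge for any edge}\ \mu'\ne\mu_*. \tag{17}$$

Call an edge $\mu'\ne\mu_*$ *resonant* if it has the same polarity as $\mu_*$ (both lower or both upper) and $2\mu_*-\mu'\in\Sigma$. There are finitely many such edges. For each, take the distance between the Floquet exponents of $\mu'$ and $2\mu_*-\mu'$, both chosen in $[0,\frac12]$. Let $\delta$ be the smallest of these distances.

**Result 4.** *Assume $\Theta\ne0$ and (17), and let $\epsilon$ be small.*

1. *The soliton $u_\pm$ has a pair of eigenvalues with real square*
$$\lambda^2=\mp\frac{\pi\chi|\Theta|}{\epsilon}\,e^{-\pi/(2\epsilon)}\,[1+o(1)]. \tag{18}$$
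*In particular, $u_-$ is unstable.*
2. *If no edge is resonant, the rest of the spectrum is imaginary. In particular, $u_+$ is spectrally stable.*
3. *If some edge is resonant, then for each $\nu>0$ all other eigenvalues satisfy*
$$|\mathrm{Re}\,\lambda|\le C_\nu\,e^{-(\pi\delta-\nu)/\epsilon}. \tag{19}$$

Condition (17) holds, with no resonant edge, in the following three cases.

*The lowest edge.* All reflected edges lie below $\Sigma$. With Result 3, the on-site soliton of (2) is therefore stable at every depth.

*The top of the first band*, provided that $\mu_3-\mu_1\ne\mu_1-\mu_0$. The function $2-\Delta$ has zeros $\mu_0,\mu_2,\mu_4,\dots$, and is positive and increasing at $\mu_1$. Its Hadamard product gives

$$\frac1{\mu_1-\mu_0}>\sum_{j\ge1}\frac1{\mu_{2j}-\mu_1}>\frac1{\mu_2-\mu_1}.$$

Thus every edge $\mu'\ge\mu_2$ is reflected below $\mu_0$, *for every potential*. The only possible violation of (17) is $\mu_0+\mu_3=2\mu_1$.

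*Any fixed edge of (2), for large $V_0$.* The $j$th band, $j=0,1,\dots$, lies within $o(1)$ of [14]

$$E_j=\tfrac12(2j+1)\sqrt{V_0}-\tfrac1{32}\big[(2j+1)^2+1\big]. \tag{20}$$

Let $\mu_*$ belong to band $n$. If $j+l=2n$, then $E_j+E_l-2E_n=-(j-n)^2/4$. Otherwise this combination is of order $\sqrt{V_0}$. Bands with index above $2n$ are reflected below $\Sigma$. Hence $\Sigma$ meets its reflection only at $\mu_*$. With Result 3, deep lattices support stable on-site solitons at any prescribed edge.

For (2), the edges are analytic in $V_0$, so the last case also shows that (17) fails only at isolated depths. Since all gaps of (2) are open, (17) implies $\delta>0$.

## VII. Symmetry-breaking eigenvalues

We prove (18), and show that there are no other nonzero eigenvalues with $|\lambda|\le c\epsilon^2$.

Differentiating (8) in $g$ and then in $a$, at the critical point $u$, gives $(g,\mathcal L_1\dot u)=-\frac12\mathrm{Im}\,DQ(u)[g]$ for real $g$. With (13) and (14), this yields

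$$(\dot u,\mathcal L_1\dot u)=\tfrac12\mathrm{Re}\,Q(u),\qquad\|\mathcal L_1\dot u\|_{A^*}^2\le C\epsilon\Lambda. \tag{21}$$

Also $(u,\dot u)=0$, because $T_a$ is unitary.

We have $\mathcal L_0u=0$, and (12) shows that $\mathcal L_0$ is uniformly invertible on $u^\perp$. For $\lambda\ne0$, problem (16) is therefore equivalent to degeneracy of the form

$$\mathcal L_1+\lambda^2\mathcal L_0^{-1}\quad\text{on }u^\perp.$$

Put $Z=\lambda^2/\epsilon^4$. The second term has energy norm $O(|Z|)$. From (12) and $\ell_0(X\,\mathrm{sech}X)=-2\,\mathrm{sech}'X$, we obtain

$$(\dot u,\mathcal L_0^{-1}\dot u)\sim-\frac{\epsilon\alpha^2}{4\pi b}\int X\,\mathrm{sech}X\,\mathrm{sech}'X\,dX=\frac{\epsilon}{2\pi\chi}.$$

For $|Z|\le c$, (12) shows that the form is uniformly invertible on the part of $u^\perp$ that is energy-orthogonal to $\dot u$. Eliminating this part and using (21) leaves one analytic equation, which is real for real $Z$:

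$$\tfrac12\mathrm{Re}\,Q(u)+\frac{\epsilon^5Z}{2\pi\chi}[1+o(1)]+O\big(\epsilon\Lambda+\epsilon^5|Z|^2\big)=0.$$

By Rouché's theorem it has exactly one root in a small fixed disc, and that root is real. Substituting (15) gives (18).

## VIII. Oscillatory instabilities

Now let $\mathrm{Re}\,\lambda\ne0$ and $|\lambda|\ge c\epsilon^2$. We first show that $\lambda$ is associated with an edge. We then exclude $\mu_*$ and the edges of opposite polarity, and finally estimate $\mathrm{Re}\,\lambda$ at resonant edges.

For $v=\xi+i\eta$, $w=\xi-i\eta$ and $z_\pm=\mu\mp i\sigma\lambda$, system (16) becomes

$$\sigma(z_+-H)v=u^2(2v+w),\qquad\sigma(z_--H)w=u^2(v+2w). \tag{22}$$

Pairing with $v$ and $w$ and taking imaginary parts gives $\|v\|=\|w\|$. Hence both $z_\pm$ lie within $O(\epsilon^2)$ of $\Sigma$. They are bounded, since $z_++z_-=2\mu$ and $\Sigma$ is bounded below.

By (6), the operator $u(H-z)^{-1}u$ has norm at most $C\epsilon\,\mathrm{dist}(z,\text{edges})^{-1/2}$. If this were small at both $z_\pm$, then (22) would force $v=w=0$. After exchanging $v$ and $w$ if necessary, we therefore have

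$$z_+=\mu'+O(\epsilon^2),\qquad2\mu_*-\mu'\in\Sigma,$$

for some edge $\mu'$.

### A. The edge of the soliton

Suppose that $\mu'=\mu_*$ along a sequence $\epsilon\to0$, so that $|\lambda|\asymp\epsilon^2$. Normalize $\|\xi\|_A^2+\|\eta\|_A^2=\epsilon^3$. By (16), $\|A\xi\|+\|A\eta\|\le C\epsilon^{5/2}$, so the $\sharp$ parts have energy norm $O(\epsilon^2)$.

The real number

$$(\xi,\mathcal L_1\xi)+(\eta,\mathcal L_0\eta)=2i\lambda\,\mathrm{Im}(\eta,\xi)$$

vanishes, because $\mathrm{Re}\,\lambda\ne0$. Since $\xi\perp u$, (12) implies that along a subsequence the envelopes of $\xi$ and $\eta$ converge in $H^1$ to $c_1\mathrm{sech}'$ and $c_2\,\mathrm{sech}$.

Then $\mathcal L_1\xi$ and $\mathcal L_0\eta$ are $o(\epsilon^{3/2})$ in the dual norm. As $|\lambda|\ge c\epsilon^2$, (16) forces $c_1=c_2=0$. This contradicts the normalization.

### B. Edges of opposite polarity

We first note that $|u|\le C\epsilon e^{-c\epsilon|x|}$. Indeed, (7) bounds the kernel of $A^{-1}$ by $C\epsilon^{-1}e^{-2c\epsilon|x-y|}$, and $|u|/\epsilon$ is small for large $\epsilon|x|$. In $u=A^{-1}u^3$, the contribution of that region can therefore be absorbed in the supremum norm with weight $e^{c\epsilon\min(|x|,L)}$, uniformly in $L$.

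Suppose that $\mu'$ has opposite polarity. Its dispersion law is $\mu'+\sigma b'k^2+\dots$ with $b'>0$. Let $\phi$ be its Bloch function, and let $k=\epsilon\kappa$ correspond to $z_+$, with $\mathrm{Im}\,\kappa>0$ and $|\kappa|\le C$. Define

$$B(x)=\frac1{2ikb'}\int e^{ik|x-y|}\,\phi\,u^2(2v+w)\,dy.$$

By (6), (7) and (17),

$$\|v-\phi B\|_\infty+\|w\|_\infty\le C\epsilon\,(\|v\|_\infty+\|w\|_\infty).$$

Thus $B\ne0$, and we normalize $\sup|B|=1$. In the variable $X=\epsilon x$,

$$B_{XX}+\kappa^2B=\frac{2u^2\phi^2}{b'\epsilon^2}B+O(\epsilon e^{-c|X|}).$$

The integral defining $B$ also gives $|B_X\mp i\kappa B|\le Ce^{-c|X|}$ for $\pm X\ge0$. Hence $B_X$ is bounded, and $\max|B|\ge\frac12$ on a fixed interval.

Along a subsequence we obtain a nonzero bounded solution of

$$-B_{XX}+\gamma\,\mathrm{sech}^2X\,B=\kappa^2B,\qquad\gamma=2\alpha^2\langle\psi^2\phi^2\rangle/b'>0,$$

with $\mathrm{Im}\,\kappa\ge0$ and the same conditions at infinity. No such solution exists:

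- If $\mathrm{Im}\,\kappa>0$, a nonnegative operator would have an eigenvalue outside $[0,\infty)$.
- If $\kappa=0$, integration by parts gives $\int(|B_X|^2+\gamma\,\mathrm{sech}^2X|B|^2)\,dX=0$.
- If $\kappa$ is real and nonzero, the constant $\mathrm{Im}(\bar BB_X)$ equals $\pm\kappa|B|^2$ at $\pm\infty$. So $B$ and $B_X$ vanish at infinity, and $B\equiv0$.

Only resonant edges remain, which proves part 2 of Result 4.

### C. Resonant edges

Let $\mu'$ be resonant. We may assume $\delta>0$. Normalize $\|v\|=\|w\|=1$, and fix $0<K<\delta$ and $0<\beta<\beta'<\pi/2$.

We expand $v$ and $w$ in Bloch integrals with the periodicity of the Bloch function at $\mu'$. Products are expanded with the periodicity of the product. Wavenumbers then add modulo one, so $|k|$ is subadditive. Introduce

$$\Omega(k)=e^{\beta\min(|k|,K)/\epsilon},\qquad N=\|\Omega(uv)\|+\|\Omega(uw)\|,$$

where $\Omega$ acts as a multiplier in $k$.

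Let $u_j$ be the part of $u$ with $j\epsilon\le|k|<(j+1)\epsilon$. Since $j\le1/(2\epsilon)$, estimates (5), (10) and (13) give

$$\|u_j\|\le C\epsilon^{1/2}e^{-\beta'j},\qquad\int|\tilde u_j|_{H^1}dk\le C\epsilon e^{-\beta'j}.$$

By Young's inequality, $\|\Omega(ug)\|\le C\epsilon\|\Omega g\|$ for every $g$.

For $|k|\ge L\epsilon$ with $L$ large, the fiber resolvent at $z_+$ is $O(k^{-2})$. The first equation in (22) then gives $\|\Omega v\|\le e^{\beta L}+CL^{-2}\epsilon^{-1}N$, and so

$$\|\Omega(uv)\|\le C\epsilon e^{\beta L}+CL^{-2}N. \tag{23}$$

In the second equation, put $g=u(v+2w)$ and split the source as $ug=f_1+f_2$, where

$$f_1=\sum_ju_j\,\big(\mathbf 1_{|k|\ge K-j\epsilon}\,g\big).$$

The Cauchy–Schwarz inequality in $x$ gives

$$\|f_1\|_{L^1}\le C\sum_j\|u_j\|\,e^{\beta j-\beta K/\epsilon}\|\Omega g\|\le C\epsilon^{1/2}e^{-\beta K/\epsilon}N.$$

The remainder $f_2$ is supported in $|k|\le K+\epsilon$, and $\|\Omega f_2\|\le C\epsilon N$.

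Write $w=w_1+w_2$ with $\sigma(z_--H)w_i=f_i$. Since $K<\delta$, the fiber resolvent at $z_-$ is bounded on the support of $f_2$, so $\|\Omega w_2\|\le C\epsilon N$. By (6) and (17), $\|w_1\|_\infty\le C\|f_1\|_{L^1}$. Therefore

$$\|\Omega(uw)\|\le e^{\beta K/\epsilon}\|u\|\,\|w_1\|_\infty+C\epsilon^2N\le C\epsilon N.$$

Together with (23) for a fixed large $L$, this yields $N\le C\epsilon$.

It follows that $\|w_2\|=O(\epsilon^2)$ and $\|w_1\|\ge\frac12$. Finally,

$$|\mathrm{Re}\,\lambda|\,\|w_1\|^2=|\mathrm{Im}(w_1,f_1)|\le C\|f_1\|_{L^1}^2\le C\epsilon^3e^{-2\beta K/\epsilon}.$$

Taking $\beta$ close to $\pi/2$ and $K$ close to $\delta$ proves (19).

Thus, when (17) holds and $\delta>0$, the law $\mathrm{Re}\,\lambda\sim\Gamma\epsilon^4$ of [1] cannot hold with $\Gamma>0$. The source of radiation has width $\epsilon$ in wavenumber, while the radiating wave is at distance at least $\delta$. Radiation conditions imposed on a single period, as in [1], miss the resulting cancellation between periods.

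## IX. Conclusions

We have shown that the pinning of a small gap soliton is determined by the Umklapp part of its energy, and that the resulting constant is generically nonzero. Exactly two fundamental branches then bifurcate. Outside the marginal case, one is unstable with the eigenvalue (18), and the other is either spectrally stable or obeys the bound (19).

Several questions remain open. We have not proved a lower bound on the growth rate at resonant edges, or treated the case in which (17) fails. For the sinusoidal potential, we have not excluded isolated zeros of $\Theta$ at higher edges. Our stability statements are spectral and do not address nonlinear dynamics.

## Appendix A: Derivation of Result 1

On the cell we use the norms

$$|f|=(\langle|f|^4\rangle/\chi)^{1/4},\qquad|f|_*=(\langle|f|^{4/3}\rangle/\chi)^{3/4}.$$

Then $|\psi|=1$. Hölder's inequality gives $|f_1f_2f_3|_*\le|f_1||f_2||f_3|$ and $|\langle gf\rangle|\le\chi|g||f|_*$.

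**The limiting equation.** Put $F=\alpha(q+h)$, and use the norm $\|h\|_M=\sup k^{-3/2}e^{-Mk}|h(k)|$. The wavenumbers in a convolution add up to $k$, so

$$q^{*3}=\tfrac12k^2(\psi^3+k\psi^2\psi_1)+O(k^4).$$

The first-order terms cancel in

$$\langle q(-k)(\psi^3+k\psi^2\psi_1)\rangle=\chi+O(k^2). \tag{A1}$$

By (4), the map $h\mapsto\alpha^2G_0(q+h)^{*3}-q$ therefore sends $0$ to a function of size $O(k^2)$. Its norm is $O(M^{-1/2})$.

On the ball $\|h\|_M\le r\le1$, the derivative of this map in a direction $g$ is bounded by $J|g|+Cr\|g\|_Mk^3e^{Mk}$, where

$$(JD)(k)=\frac{6(1+Ck)}{k^2}\int_0^k(k-t)D(t)\,dt,\qquad\|J\|\le\frac{24}{35}+\frac CM. \tag{A2}$$

Here $24/35=6\int_0^1(1-t)t^{3/2}dt$. For small $r$ and large $M$, the map is a contraction of the ball. Any prescribed starting point $h=O(k^2)$ lies in the ball if $M$ is large. The difference of two solutions of (9) satisfies $D\le JD$, which gives uniqueness.

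The constants depend only on bounds for $\psi_1$ and $R$ in the norms above, and the fixed point is Lipschitz in these data. Under small complex perturbations of $V$, the eigenvalue $E(k)$ stays simple and, by transposition, even. All data in (4) are then analytic in $V$. By the implicit function theorem, so are $F$ and $\Theta$.

**The equation for $\epsilon>0$.** Critical points of $S_0$ solve $A\tilde U=\tilde U^{*3}$ on $I$. Assume $\epsilon M\le1$, and measure continuous functions by $\sup|h|/\varpi$, where $\varpi=\rho^{3/2}e^{M|k|}\omega$. For $s,s'\ge0$,

$$(\rho^s\omega)*(\rho^{s'}\omega)\le C\rho^{s+s'+1}\omega,\qquad(\rho^s\omega)*\varpi\le C\min(\rho,M^{-1})^{s+1}\varpi. \tag{A3}$$

The first bound also holds with $e^{M|k|}\omega$ in place of $\omega$. To verify (A3), split each integral at $0$ and $k$. Between these points, the factors $\omega$ multiply to $\omega(k)$. At distance $t$ outside, there is an additional factor at most $e^{-t/\epsilon}$.

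Write $\tilde U=\tilde U_0+h$, where $\tilde U_0=\alpha\varphi(\kappa)q(k)$ on $I$ and $\kappa=k/\epsilon$. Put $y(\kappa)=\chi^{-1}\langle\psi^3h(\epsilon\kappa)\rangle$. We first solve the modified equation

$$A\tilde U=\tilde U^{*3}-b\epsilon^2m\,\kappa\varphi(\kappa)\psi,\qquad m=\int\kappa\varphi\,y\,d\kappa. \tag{A4}$$

The identity $2\varphi^{*3}=(1+\kappa^2)\varphi$ and (A3) give

$$\tilde U_0^{*3}=\tfrac12\alpha^3(k^2+\epsilon^2)\varphi(\kappa)(\psi^3+k\psi^2\psi_1)+O(\rho^4\omega).$$

The error includes the truncation to $I$, since $1\le4k^2$ outside $I$. By (4) and (A1), the residual $r_0=G\tilde U_0^{*3}-\tilde U_0$ is $O(\rho^2\omega)$. Its norm is $O(M^{-1/2})$.

Applying $G$ to (A4) gives

$$h-\psi\,\mathcal Ky=r_0+\mathcal Eh+\mathcal N(h),\qquad\mathcal Ky=\frac{6\,\varphi*\varphi*y-m\,\kappa\varphi}{1+\kappa^2}. \tag{A5}$$

Apart from a rank-one term of norm $O(\epsilon)$, the linear remainder satisfies

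$$|\mathcal Eh|\le C\rho^{-1}\big[(\rho\omega)*|h|\big]+C\rho^{-2}\big[(\rho^2\omega)*|h|\big].$$

By (A3), $\|\mathcal E\|\le C/M$. Also by (A3), the term $\mathcal N(h)=G(3\tilde U_0*h*h+h^{*3})$ has Lipschitz constant $Cr$ on the ball of radius $r\le1$. These constants do not depend on $M$.

It remains to invert $1-\mathcal K$ on $|\kappa|\le1/(2\epsilon)$, uniformly, with the weight $(1+|\kappa|)^{3/2}e^{-(\pi/2-\epsilon M)|\kappa|}$. We have

$$(\varphi*\varphi)(\kappa)=\frac{\kappa}{2\sinh(\pi\kappa/2)}\le(|\kappa|+1)e^{-\pi|\kappa|/2}.$$

As in (A2), the weighted size of $\mathcal Ky$ at $\kappa$ is at most $[24/35+O(1/|\kappa|)]$ times the norm of $y$. This factor is below $3/4$ outside a fixed interval.

Suppose that functions $y$ of norm one satisfy $(1-\mathcal K)y\to0$ along a sequence $\epsilon\to0$. Their weighted maxima then lie in that fixed interval. The functions $\mathcal Ky$ are locally equicontinuous, so a subsequence converges to a nonzero, exponentially decaying solution of $y=\mathcal Ky$ on $\mathbb R$.

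This limit equation says that the transform of $\ell_1Y$ equals $-m\kappa\varphi$. Pairing with $\kappa\varphi$, which spans the kernel, gives $m=0$. Then $y$ is a multiple of $\kappa\varphi$, and $m=0$ forces $y=0$. This contradiction gives a uniform lower bound for $1-\mathcal K$. Surjectivity follows because $\mathcal K$ is compact.

The contraction principle now solves (A5) for a fixed large $M$ and all small $\epsilon$. By uniqueness, $U$ is real. Since the terms of (4) map into $H^1$, the equation upgrades the bound on $h$ to (10).

To remove the modification, pair (A4) with $k\tilde U$. Shift invariance of $S_0$ gives

$$m\int_Ik\kappa\varphi\,\langle\overline{\tilde U}\psi\rangle\,dk=0.$$

By (10), the integral is asymptotic to $\alpha\epsilon^2\int\kappa^2\varphi^2d\kappa\ne0$. Hence $m=0$.

**The limit.** Along any sequence $\epsilon\to0$, put

$$D(k)=\limsup|e^{\pi k/(2\epsilon)}\tilde U(k)-F(k)|,\qquad k>0.$$

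By (9) and (10), $D\le Ck^{3/2}$. The exponential factor distributes over convolutions, and negative wavenumbers contribute nothing in the limit. Subtracting the two equations and applying Fatou's lemma gives $D\le JD$. By (A2), $D=0$.

## Appendix B: The pinning constant of a deep lattice

Fix an edge of (2) and let $V_0\to\infty$. Write $\tau=e^{-c\sqrt{V_0}}$, where $c$ may be decreased to absorb powers of $V_0$.

Near $x=\pm\pi$ we have $V-\mu_*\ge cV_0$, so $\psi$ and $\psi_x$ are $O(\tau)$ there. Let $\theta$ be an even cutoff that vanishes near $\pm\pi$ and equals one on $[-2,2]$. For complex $|k|\le1$, the function $e^{-ikx}\theta\psi$ solves $(H(k)-\mu_*)f=O(\tau)$.

On the circle $|z-\mu_*|=\sqrt{V_0}/2$, (20) and $V\ge0$ give

$$\|(H(0)-z)^{-1}\|=O(V_0^{-1/2}),\qquad\|\partial_x(H(0)-z)^{-1}\|=O(V_0^{-1/4}).$$

The first bound therefore persists for $H(k)$, and the circle encloses one simple eigenvalue. Applying the spectral projection to the approximate eigenfunction and normalizing, we obtain

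$$E(k)=\mu_*+O(\tau),\qquad e^{ikx}p_k=\psi+O(\tau)\quad\text{on }[-\pi,\pi].$$

The condition $\langle\psi\psi_1\rangle=0$ holds by parity. Cauchy's estimates give the same bounds for derivatives in $k$. In particular, $b$ and $\alpha^2$ are $O(\tau)$.

The discriminant has one simple zero in each band. Its zeros outside the chosen band are at distance at least $c\sqrt{V_0}$, and the $j$th zero is at least $j^2/4$. The Hadamard product then gives $\Delta''/\Delta'=O(1)$ on the chosen band. From $\Delta(E(k))=\pm2\cos2\pi k$, it follows that

$$\sigma(\mu_*-E(k))=\frac b{\pi^2}\sin^2(\pi k)\,[1+O(\tau k^2)].$$

Set $\Phi=e^{ikx}F/\alpha$ on the cell. It solves a problem of the form treated in Appendix A, with $\psi_1$ replaced by an $O(\tau)$ function and $R$ replaced by

$$f\mapsto\frac2\chi\left(\frac{\pi^2}{\sin^2\pi k}-\frac1{k^2}\right)\psi\langle\psi f\rangle+O(\tau)f.$$

The other bands contribute only to the $O(\tau)$ term, because their resolvent is multiplied by $\alpha^2$. These data are bounded uniformly in $V_0$ in the norms of Appendix A.

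Lipschitz dependence on the data gives $\Phi=y(k)\psi+O(\tau)$, where

$$y=\frac{2\pi^2}{\sin^2\pi k}\,y^{*3},\qquad y=1+O(k^{3/2}),\qquad0<k\le\tfrac12.$$

This scalar problem does not involve $V_0$. Iteration from $y=1$ shows that $y\ge1$. Hence

$$\Theta=\alpha^4\langle\Phi^{*4}(1)\rangle=\alpha^4\chi\,[\,y^{*4}(1)+O(\tau)\,],\qquad y^{*4}(1)>0.$$

For even $V$, uniqueness in (9) gives $\overline{F(k,-x)}=\pm F(k,x)$, so $\Theta$ is real. It is therefore positive for large $V_0$.
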